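\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathbb F}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\title{Bounding class numbers by the orders of nilpotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

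\begin{document}

\begin{abstract}
Robinson asked whether the number of conjugacy classes of a finite group
$G$ with $C_G(F(G))\le F(G)$ is at most the order of a nilpotent injector.
Yan recently proved this when $G$ is $p$-soluble for all primes $p$
dividing $|F(G)|$. We prove it whenever the composition factors of $G$
avoid a fixed finite set of nonabelian simple groups, and whenever the
primes dividing $|F(G)|$ are sufficiently large.
For an arbitrary finite group avoiding the same finite set, we show that
components of type $\PSL_2(q)$ with $q$ odd are the only obstruction to
an inequality proposed by Liebeck and Pyber. We also show that such a
group has a nilpotent subgroup of index at most the square of its largest
character degree. This answers a question of Cossey, Halasi, Mar\'oti
and Nguyen for these groups.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $G$ be a finite group with Fitting subgroup $F(G)$. We denote by
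$k(G)$ its number of conjugacy classes, by $b(G)$ its largest irreducible
character degree, and by $n(G)$ the largest order of a nilpotent subgroup.
Liebeck and Pyber \cite{LP} proved that
\[
k(G)\le n(G)^{58/21}
\]
and asked whether $k(G)\le n(G)$; this is \cite[Problem~14.54]{Kourovka}.
Tertooy \cite{Tertooy} showed that the answer is negative: for
$G=\PGL_2(q)$ with $q$ odd and not of the form $2^j\pm1$, one has
$k(G)=q+2$ and $n(G)=q+1$.
Cossey, Halasi, Mar\'oti and Nguyen proved that $|G:F(G)|\le b(G)^4$, and
asked whether $G$ always has a nilpotent subgroup of index at most
$b(G)^2$ \cite[Question~17]{CHMN}. Since $|G|\le k(G)b(G)^2$, this is
weaker than the inequality $k(G)\le n(G)$.

We call $G$ \emph{constrained} if $C_G(F(G))\le F(G)$. The maximal
nilpotent subgroups containing $F(G)$ are then conjugate \cite{Mann}. They
are the \emph{nilpotent injectors} of $G$, and we write $\iota(G)$ for
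their order. Thompson asked whether $k(G)\le\iota(G)$ for soluble $G$
(see \cite{Rob1}), and Robinson \cite[p.~959]{Rob2} asked the same for all
constrained $G$. If $F(G)$ is a $p$-group, then Robinson's question is a
case of Brauer's $k(B)$-problem. Yan \cite[Theorem~1.1]{Yan} answered
Thompson's question by proving the inequality for constrained groups that
are $p$-soluble for every prime $p$ dividing $|F(G)|$.

We remove the solubility hypothesis, apart from finitely many possible
composition factors. There are absolute constants $c_0$ and $c$ for which
the three theorems below hold. Call a nonabelian simple group \emph{small}
if its order is at most $c_0$, and \emph{large} otherwise. Let $\sigma(G)$
be the number of small composition factors of $G$, with multiplicity, and
let $\sigma_0(G)$ be the number of these whose order is not coprime to
$|F(G)|$.

\begin{theoremA}
Every constrained finite group $G$ satisfies
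\[
k(G)\le c^{\sigma_0(G)}\iota(G).
\]
In particular, $k(G)\le\iota(G)$ if $G$ has no small composition factor,
or if every prime divisor of $|F(G)|$ exceeds $c_0$.
\end{theoremA}

A \emph{component} of $G$ is a subnormal quasisimple subgroup, and its
\emph{type} is its simple quotient.

\begin{theoremB}
Every finite group $G$ satisfies
\[
k(G)\le c^{\sigma(G)}n(G)\prod\frac{q+5}{q+1},
\]
where the product has one factor for each component of $G$ of type
$\PSL_2(q)$ with $q$ odd. In particular, $k(G)\le n(G)$ if $G$ has no such
component and no small composition factor.
\end{theoremB}

\begin{theoremC}
Every finite group $G$ has a nilpotent subgroup of index at most
$c^{\sigma(G)}b(G)^2$. In particular, if $G$ has no small composition
factor, then it has a nilpotent subgroup of index at most $b(G)^2$.
\end{theoremC}

Equality holds in Theorem~A for the affine groups
$\F_q\rtimes\F_q^\times$. Tertooy's examples show that the product in
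Theorem~B cannot be omitted. For $G=\PSL_2(q)$ with $q\ge4$ even, we have
$|G|/n(G)=q(q-1)$ and $b(G)=q+1$. Thus neither the exponent nor the
coefficient in the last assertion of Theorem~C can be lowered.
We do not compute $c_0$ or $c$, and we do not settle the questions of
Robinson and of Cossey et al.\ for all groups with small composition
factors.

Theorem~A reduces to a statement about a group $H$ acting faithfully on an
abelian group. Let $R$ be the largest normal subgroup of $H$ satisfying
Yan's solubility hypothesis. The part of $H/R$ above its socle contributes
at most $2|\Out(T)|$ for each simple factor $T$ of the socle, so it
suffices to save this amount at each $T$. Reductions of this kind are used
for class numbers in \cite{LP}, and for orders of soluble subgroups in
\cite[Theorem~B]{Zheng}.

We obtain the saving from the classification of finite simple groups.
An alternating factor is replaced by an abelian subgroup in a way that
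increases the class number. A factor of Lie type that acts only in its
defining characteristic contributes a Sylow subgroup to the injector.
The main case is that of a factor of Lie type acting in another
characteristic. Here we show that every nontrivial coset of $R$ accounts
for very few classes (Proposition~\ref{prop:module}). For this we extend
the Sylow and Hall subgroup arguments of \cite[Lemmas~2.4 and~2.7]{Yan}
from groups to cosets. Classes fixed by an element that permutes blocks of
imprimitivity were studied by Keller \cite{Keller}. Our treatment of
primitive modules uses fixed-space estimates of a kind familiar from the
noncoprime $k(GV)$-problem \cite{GT}.

Section~\ref{sec:prelim} lists the results that we quote, and
Section~\ref{sec:cosets} contains the estimates for cosets.
Sections~\ref{sec:cross} and~\ref{sec:other} treat the three kinds of
simple factor. Section~\ref{sec:psl} deals with components of type
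$\PSL_2(q)$, and Theorems~A--C are deduced in Section~\ref{sec:proofs}.

\section{Preliminary bounds}\label{sec:prelim}

All groups, modules and sets are finite. Write $h(G)=|G|k(G)$ for the
number of commuting pairs in $G$, so that $h(U)\le h(G)$ for $U\le G$.
Let $N\trianglelefteq G$. For $\theta\in\Irr(N)$, let $G_\theta$ be its
inertia group and let $k(G|\theta)$ be the number of irreducible
characters of $G$ over $\theta$. By Clifford theory and \cite{Gallagher},
\begin{equation}\label{eq:clifford}
k(G)=\sum_{\theta\in\Irr(N)}\frac{k(G|\theta)}{|G:G_\theta|},
\qquad
\frac{k(G|\theta)}{|G:G_\theta|}\le\frac{h(G_\theta/N)}{|G/N|}.
\end{equation}
We call this summand the \emph{contribution} of $\theta$ to $k(G)$.
It follows that $k(G)\le k(N)k(G/N)$ and $h(G)\le h(N)h(G/N)$.

\begin{theorem}\label{thm:linear}
Let $W$ be an $\F_p$-space and let $K\le\GL(W)$.
\begin{enumerate}
\item If $p\nmid|K|$, then $k(W\rtimes K)\le|W|$ \cite{GMRS}.
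\item If $K$ is $p$-soluble and $O_p(K)=1$, then $|K|\le|W|^3$ \cite{HM}.
\end{enumerate}
\end{theorem}

In (ii), the group $K$ is faithful on the direct sum of the composition
factors of $W$, and by \cite{HM} it has a base of size at most three on
this module.

\begin{theorem}\label{thm:perm}
Let $P\le\Sym(d)$.
\begin{enumerate}
\item We have $k(P)\le3^{d/2}\le2^d$ \cite{Mar05}.
\item If $P$ is soluble, then $|P|^3\le24^{d-1}$ \cite[Theorem~3]{Dixon}.
\item Let $P$ be primitive. Then either
$\Alt(v)^t\le P\le\Sym(v)\wr\Sym(t)$ with $v\ge5$, in the product action
on $t$-tuples of subsets of a fixed size, or $\log|P|=O((\log d)^2)$ and
every nonidentity element of $P$ moves at least $d/3$ points
\cite{LSaxl,Mar02}.
\item If $d$ is sufficiently large and $P\le\Alt(d)$ has index less than
$\binom d{\lfloor d/3\rfloor}$, then $P$ stabilises a set of size $j<d/3$
and contains the alternating group on its complement
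\cite[Theorem~5.2A]{DM}.
\end{enumerate}
\end{theorem}

The constant $c_0$ is chosen to exceed finitely many absolute thresholds,
which appear in the course of the proofs. In particular, a large simple
group is alternating or of Lie type, and has no exceptional isomorphism or
exceptional Schur multiplier. We then choose $c\ge1$ such that
\begin{equation}\label{eq:small}
2|\Out(T)|k(T)\le c\qquad\text{for every small }T.
\end{equation}

Let $T$ be a large simple group of Lie type in characteristic $r$. The
order formulas give $|T|<|T|_r^3$ and $|\Out(T)|=O(\log|T|)$. By
\cite[Theorem~1.1]{FG}, we have $k(T)\le27.2q^l$, where $l$ is the rank of
the algebraic group and $q$ is the level of the Steinberg endomorphism.
If $l\ge2$, then $|T|_r\ge q^{3l/2}$. Hence
\begin{equation}\label{eq:lie}
2|\Out(T)|k(T)\le|T|_r\qquad\text{unless }T\cong\PSL_2(q).
\end{equation}
By the bounds of Landazuri and Seitz \cite{LaSe}, every nontrivial
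irreducible projective representation of $T$ in characteristic $p\ne r$
has degree at least $(\log|T|)^4$.

\section{Counting classes in cosets}\label{sec:cosets}

By a \emph{coset} $Kx$ we always mean one in which $x$ normalises $K$.
A \emph{subcoset} is a coset $K'x'\subseteq Kx$ in this sense.
If $K\langle x\rangle$ acts on a set $\Omega$, let $k(Kx,\Omega)$ be the
number of $K$-orbits on pairs $(g,\omega)\in Kx\times\Omega$ with
$g\omega=\omega$. The orbit-counting lemma gives
\begin{equation}\label{eq:burnside}
k(Kx,\Omega)=\frac1{|K|}\sum_{g\in Kx}\ \sum_{y\in C_K(g)}|C_\Omega(g,y)|,
\end{equation}
where $C_\Omega(g,y)$ is the set of common fixed points of $g$ and $y$.

For any coset $Nx$, the number of commuting pairs in $Nx\times N$, divided
by $|N|$, equals both the number of $N$-orbits on $Nx$ and the number of
$x$-invariant classes of $N$. By Brauer's permutation lemma, it is also
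the number of $x$-invariant members of $\Irr(N)$.

\begin{lemma}\label{lem:fixed}
Let $K\langle x\rangle$ act on an abelian group $A$, and let $V=\Irr(A)$.
Then $x$ fixes exactly $k(Kx,V)$ irreducible characters of $A\rtimes K$.
\end{lemma}

\begin{proof}
Write $A$ additively. The elements $(a,g)$ and $(a',y)$ commute if and
only if $gy=yg$ and $(1-y)a=(1-g)a'$. The latter equation has
$|A|\,|A:(1-g)A+(1-y)A|=|A|\,|C_V(g,y)|$ solutions. Now use
\eqref{eq:burnside} and the preceding paragraph with $N=A\rtimes K$.
\end{proof}

Let $W$ be an $\F_pK\langle x\rangle$-module. We call a real number $\mu$
\emph{admissible} for $(Kx,W)$ if the following holds. For every subcoset
$K'x'$ of $Kx$ and every $K'\langle x'\rangle$-set $\Omega$, there is a
subcoset $K''x''$ of $K'x'$ such that $K''$ induces a $p$-group on $W$ and
\[
k(K'x',W\times\Omega)\le\mu\,k(K''x'',\Omega).
\]
Use bars for images in $\GL(W)$. Let $\lambda(Kx,W)$ be the number of
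$K$-orbits on the set of pairs $(\bar g_{p'},w)$, where $g\in Kx$,
$w\in C_W(g)$, and $\bar g_{p'}$ is the $p'$-part of $\bar g$.

\begin{lemma}\label{lem:rules}
The following hold.
\begin{enumerate}
\item If $\mu_i$ is admissible for $(Kx,W_i)$ for $i=1,2$, then
$\mu_1\mu_2$ is admissible for $(Kx,W_1\oplus W_2)$.
\item Let $K_0\le K$ be normal in $K\langle x\rangle$, and suppose that
every subgroup of $K/K_0$ has at most $\kappa$ classes. If $\mu$ is
admissible for $(K_0y,W)$ for all $y\in Kx$, then $\kappa\mu$ is
admissible for $(Kx,W)$.
\item The maximum of $\lambda(K'x',W)$ over all subcosets $K'x'$ is
admissible for $(Kx,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the definition twice. For (ii), let $K'x'$ be a subcoset
and let $K_0'=K'\cap K_0$. The group $K'$ has at most
$k(K'/K_0')\le\kappa$ orbits on the cosets of $K_0'$ in $K'x'$. Hence
$k(K'x',W\times\Omega)\le\kappa\,k(K_0'y,W\times\Omega)$ for some
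$y\in K'x'$, and $K_0'y$ is a subcoset of $K_0y$.

For (iii), it suffices to consider the subcoset $Kx$ itself. Sort the
triples $(g,w,\omega)$ counted by $k(Kx,W\times\Omega)$ according to the
pair $(s,w)=(\bar g_{p'},w)$. Fix such a pair, let $C$ be its stabiliser
in $K$, and choose $g_0\in Kx$ giving this pair. Then $g_0$ normalises
$C$, and every $g$ giving the same pair lies in $Cg_0$.

Let $u$ be the $p$-part of $\bar g_0$, and let $P$ be a Sylow
$p$-subgroup of $\bar C\langle u\rangle$ containing $u$. Let $K''$ be the
preimage of $P\cap\bar C$ in $C$. Since $s$ centralises $\bar C$, the
element $g_0$ normalises $K''$. If $g$ gives the pair $(s,w)$, then
$\bar gs^{-1}$ is a $p$-element of $\bar Cu$. As
$\bar C\langle u\rangle=\bar CP$, it is $\bar C$-conjugate to an element
of $(P\cap\bar C)u$. Thus $g$ is $C$-conjugate to an element of $K''g_0$.
Consequently, at most $k(K''g_0,\Omega)$ orbits of triples lie over the
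orbit of $(s,w)$. Summing over the $\lambda(Kx,W)$ orbits of pairs
proves (iii).
\end{proof}

\begin{lemma}\label{lem:local}
Let $K$ be $p$-soluble.
\begin{enumerate}
\item The number $|W|$ is admissible for $(Kx,W)$.
\item The number $|\bar K|\max_{g\in Kx}|C_W(g)|$ is admissible for
$(Kx,W)$.
\item Let $W=X_1\oplus\cdots\oplus X_\ell$ with $\ell\ge2$ and $X_1\ne0$.
Suppose that $K$ stabilises each $X_j$ and induces a group of order at
most $|X_1|^3$ on $X_1$, and that $x$ permutes the $X_j$ transitively.
Then $2^{-\ell/10}|W|$ is admissible for $(Kx,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses pass to subcosets. By Lemma~\ref{lem:rules}(iii), it
suffices to bound $\lambda=\lambda(Kx,W)$, and we may assume that
$Y=K\langle x\rangle\le\GL(W)$. Clearly $\lambda\le k(Kx,W)$, which
gives (ii).

Let $Y_1=K\langle x_{p'}\rangle$, let $Q$ be a Hall $p'$-subgroup of
$Y_1$, and let $Q_1=Q\cap K$. Write $Q\cap Kx_{p'}=Q_1z$ and
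\[
\Delta=\{(s,w):s\in Q_1z,\ w\in C_W(s)\}.
\]
Every $p'$-element of $Y_1$ is $K$-conjugate into $Q$. Hence each orbit
counted by $\lambda$ meets $\Delta$, and $\lambda\le k(Q_1z,W)$. The group
$Q/Q_1$ is generated by the image of $z$, so each $z$-invariant
irreducible character of $\Irr(W)\rtimes Q_1$ has $|Q:Q_1|$ extensions to
$\Irr(W)\rtimes Q$. Lemma~\ref{lem:fixed} and
Theorem~\ref{thm:linear}(i) now give
\begin{equation}\label{eq:hall}
k(Q_1z,W)\le|W|/|Q:Q_1|.
\end{equation}
This proves (i). We prove (iii) in three cases, noting that
$3/4<2^{-4/10}$.

\smallskip\noindent\textit{Case 1: $\ell\ge5$.}
For $g\in Kx$, the group $C_K(g)$ is faithful on $X_1$, and
$|C_W(g)|\le|X_1|$. By \eqref{eq:burnside},
$\lambda\le|X_1|^4\le2^{4-\ell}|W|\le2^{-\ell/5}|W|$.

\smallskip\noindent\textit{Case 2: $\ell\le4$ and $p\nmid\ell$.}
Here $x_{p'}$ permutes the summands transitively. Thus $|Q:Q_1|\ge2$, and
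\eqref{eq:hall} gives $\lambda\le|W|/2$.

\smallskip\noindent\textit{Case 3: $\ell\le4$ and $\ell$ is a power of $p$.}
Here $Y_1$ stabilises each summand. By the Frattini argument, there is a
$p$-element $u\in N_Y(Q)$ with $Y_1u=Y_1x$. It permutes the summands
transitively, and it preserves $\Delta$ because $Y/K$ is abelian.

Each $K$-orbit $O$ counted by $\lambda$ is $Y$-invariant, since each of
its members is fixed by an element of $Kx$. Let $\lambda_1$ be the number
of such $O$ for which $O\cap\Delta$ is a single $Q_1$-orbit. In that case
$O\cap\Delta$ is $u$-invariant and has size prime to $p$, so it contains a
pair $(s,w)$ with $s\in C_Q(u)$ and $w\in C_W(u)$. These elements $s$ lie
in one coset of $C_{Q_1}(u)$. The group $C_Q(u)$ is faithful on $X_1$, and
projection is a $C_Q(u)$-equivariant injection $C_W(u)\to X_1$. Applying
\eqref{eq:hall} to this coset and to $X_1$, we obtain
$\lambda_1\le|X_1|$. Counting the $Q_1$-orbits on $\Delta$ gives
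$2\lambda-\lambda_1\le|W|$. Hence
$\lambda\le(|W|+|X_1|)/2\le3|W|/4$.
\end{proof}

\section{Groups of Lie type in cross characteristic}\label{sec:cross}

Let $H$ act faithfully on a direct product $A$ of elementary abelian
groups, and let $\pi$ be the set of primes dividing $|A|$. We call a group
\emph{$\pi$-soluble} if it is $p$-soluble for every $p\in\pi$. For
$K\le H$, define
\[
\beta(K)=\prod_{p\in\pi}|C_K(A_{p'})|_p .
\]
In this section we assume that $H$ has normal subgroups
$R,L_1,\ldots,L_m$ with the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ is $\pi$-soluble and $H/R=T_1\times\cdots\times T_m$, where
$T_i$ is a large simple group of Lie type in characteristic $r_i$;
\item $L_iR/R=T_i$, and every proper normal subgroup of $L_i$ lies in $R$;
\item $L_i$ acts nontrivially on $A_p$ for some prime $p\ne r_i$.
\end{enumerate}
By (b), each $L_i$ is perfect. For $g\in H$, let $g_i$ be its image in
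$T_i$.

\begin{lemma}\label{lem:cover}
Let $J\subseteq\{1,\ldots,m\}$ and $N\trianglelefteq M\le H$. Suppose that
$L_j\le M$ and $L_j\not\le N$ for all $j\in J$. Then $g_j=1$ for all
$g\in N$ and $j\in J$, and $\prod_{j\in J}T_j$ is a quotient of $M/N$.
If also $p\ne r_j$ for all $j\in J$, then $M/N$ has a nilpotent
$p'$-subgroup $P$ with $\prod_{j\in J}|T_j|\le|P|^3$.
\end{lemma}

\begin{proof}
By (b), we have $[N,L_j]\le N\cap L_j\le R$. This gives the first two
assertions. Choose a Sylow $r_j$-subgroup of each $T_j$. A subgroup $P$ of
$M/N$ that is minimal subject to mapping onto their product is a nilpotent
$p'$-group. The bound follows from $|T_j|<|T_j|_{r_j}^3$.
\end{proof}

\begin{lemma}\label{lem:primperm}
Let $L_i\le M\le H$. Suppose that $M$ induces a primitive permutation
group $\Sigma$ of degree $d$ in which $L_i$ acts nontrivially. Then every
$g\in M$ with $g_i\ne1$ moves at least $d/3$ points, and
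$2\cdot24^2|\Sigma|^3\le2^{d/30}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}, the element $g$ acts nontrivially and
$d!\ge|T_i|$. As $T_i$ is large, both assertions hold in the second
alternative of Theorem~\ref{thm:perm}(iii).

Suppose that $\Alt(v)^t\le\Sigma\le\Sym(v)\wr\Sym(t)$. A normal subgroup
of $\Sigma$ contained in $\Sym(v)^t$ has no composition factor $T_i$, so
$L_i$ permutes the $t$ coordinates nontrivially. By
Lemma~\ref{lem:cover}, so does $g$, and $t!\ge|T_i|$. Hence $g$ fixes at
most $d/v$ points. Finally, $d\ge v^t$ and $\log|\Sigma|\le tv^2+t^2$, so
$(\log|\Sigma|)/d\to0$ as $t\to\infty$, uniformly in $v$.
\end{proof}

\begin{lemma}\label{lem:primlin}
Let $L_i\le M\le H$, and let $p\in\pi$ with $p\ne r_i$. Suppose that $M$
induces an irreducible primitive linear group $D$ on an $\F_p$-space $X$,
and that $L_i$ acts nontrivially on $X$. Then there exists
$0<\eta\le1/2$ such that
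\begin{enumerate}
\item $|C_X(g)|\le|X|^{1-\eta}$ for every $g\in M$ with $g_i\ne1$;
\item $|P|\le|X|^{\eta/8}$ for every $p$-soluble $P\le D$ with $O_p(P)=1$;
\item $2\cdot24^2\le|X|^{\eta/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the image of $L_i$ in $D$. Every normal subgroup of $D$ is
homogeneous on $X$. Thus every abelian normal subgroup of $D$ is cyclic,
and is centralised by the perfect group $L$.

Choose $N\le L$ minimal among the normal subgroups of $D$ not centralised
by $L$, and let $Z=Z(N)$. Then $N$ is nonabelian. Every normal subgroup of
$D$ properly contained in $N$ is centralised by $L$, and hence lies in
$Z$. So $N/Z$ is a chief factor of $D$. Moreover $[N,L]=N$, since otherwise
$[N,L,L]=1$, and the three subgroups lemma would give $[N,L]=1$.
Let $\nu=\log_2|N|$, and let $e$ be the degree of an absolutely
irreducible constituent of $X$ as an $N$-module. This constituent is
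faithful.

\medskip\noindent
\emph{Step 1. The ratio $e/\nu^3$ tends to infinity with $|T_i|$.}

Suppose first that $N/Z$ is abelian. By minimality, $N$ is an $\ell$-group
of class two for a prime $\ell\ne p$, and $|N'|=\ell$. The map
$y\mapsto y^{\ell^2}$ is an $L$-invariant homomorphism $N\to Z$, so it is
trivial on $[N,L]=N$. As $Z$ is cyclic, $|Z|\le\ell^2\le|N:Z|=e^2$. Hence
$|N|\le e^4$. Lemma~\ref{lem:cover} gives $|\Aut(N)|\ge|T_i|$, and the
claim follows.

Now suppose that $N/Z$ is nonabelian. Then $N$ is perfect, so $Z$ acts on
the constituent by scalars of determinant one, and $|Z|\le e$. If $N=L$,
then $N/Z\cong T_i$ by (b), and the claim follows from
$e\ge(\log|T_i|)^4$.

If $N<L$, then $N$ is $p$-soluble by (b). Thus $N$ is a $p'$-group, and
$N/Z\cong S^t$ with $S$ simple. If $L$ normalised all $t$ factors, then
$L=NC_L(N/Z)$, since $\Out(S)$ is soluble. This is impossible, because
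$L$ has a unique maximal normal subgroup. Hence $t!\ge|T_i|$ by
Lemma~\ref{lem:cover}. The constituent is a tensor product of $t$ faithful
modules for the components of $N$. If $e_0\ge2$ is the least of their
degrees, then $e\ge e_0^t$. Since $p\nmid|N|$, Schur's form of Jordan's
theorem \cite[\S36]{CR} gives $\log|S|=O(e_0^3)$. Thus
$\nu\le\log_2e+O(te_0^3)$, and the claim follows as $t\to\infty$.

\medskip\noindent
\emph{Step 2. Fixed spaces.}

Let $\eta=1/(2\nu)$, and let $g\in M$ with $g_i\ne1$. By
Lemma~\ref{lem:cover}, the element $g$ acts nontrivially on $N/Z$. Choose
a commutator $y=[g,y_0]\in N\setminus Z$ with $y_0\in N$. The normal
closure of $y$ in $D$ is $N$, so at most $\nu$ conjugates of $y$ generate
$N$. As $C_X(N)=0$, the space $C_X(y)$ has codimension at least
$(\dim X)/\nu$. The codimension of $C_X(g)$ is at least half of this,
which proves (i).

\medskip\noindent
\emph{Step 3. Orders of subgroups.}

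Let $X_0$ be an irreducible $N$-submodule of $X$. The group $C_D(N)$ is
faithful on $\operatorname{Hom}_N(X_0,X)$, a space of order $|X|^{1/e}$.
For $P$ as in (ii), Theorem~\ref{thm:linear}(ii) gives
$|C_P(N)|\le|X|^{3/e}$. Since $|\Aut(N)|\le2^{\nu^2}$ and $|X|\ge2^e$, we
obtain $|P|\le|X|^{(\nu^2+3)/e}$. Also $2\cdot24^2\le|X|^{11/e}$. As $T_i$
is large, Step~1 gives $(\nu^2+11)/e\le\eta/8$, proving (ii) and (iii).
\end{proof}

\begin{proposition}\label{prop:module}
Let $p\in\pi$, let $W$ be an irreducible $\F_pH$-module, and let $x\in H$.
Let $J$ be the set of indices $j$ such that $x_j\ne1$, $r_j\ne p$, and
$L_j$ acts nontrivially on $W$. Then $|W|\prod_{j\in J}|T_j|^{-2}$ is
admissible for $(Rx,W)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}(i), we may assume that $J\ne\emptyset$. Choose a
chain $H=M_0>M_1>\cdots>M_z$, with each term maximal in the previous one,
and subspaces $W=W_0>W_1>\cdots>W_z$, such that $W_a$ is an irreducible
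$M_a$-module induced from $W_{a+1}$ for $a<z$, and $W_z$ is a primitive
$M_z$-module.

Let $a$ be maximal such that $M_a$ contains $L_i$ for some $i\in J$, and
fix such an $i$. Put $J'=\{j\in J:L_j\le M_a\}$ and $u=|H:M_a|$. We call
the $u$ translates of $W_a$ \emph{blocks}. For $j\in J\setminus J'$, the
group $L_j$ permutes the blocks nontrivially. Lemma~\ref{lem:cover} and
Theorem~\ref{thm:perm}(ii) give
\begin{equation}\label{eq:upper}
\prod_{j\in J\setminus J'}|T_j|\le24^u.
\end{equation}
Note that every $H$-conjugate $g$ of an element of $Rx$ satisfies
$g_i\ne1$.

\smallskip\noindent\textit{Case 1: $a<z$.}
Let $\Sigma$ be the primitive group of degree $d$ induced by $M_a$ on the
cosets of $M_{a+1}$. By the choice of $a$, every $L_j$ with $j\in J'$ acts
nontrivially on these cosets. Hence $\prod_{j\in J'}|T_j|\le|\Sigma|$.

The module $W$ is the direct sum of the $ud$ translates of $W_{a+1}$.
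Apply Lemma~\ref{lem:primperm} within each block fixed by an element
$y\in Rx$. This shows that $y$ moves at least $ud/3$ of the translates.
Let $R_0$ be the subgroup of $R$ stabilising every translate. It induces
on $W_{a+1}$ a $p$-soluble normal subgroup of an irreducible group, whose
order is at most $|W_{a+1}|^3$ by Theorem~\ref{thm:linear}(ii). The same
holds for each translate. We apply Lemma~\ref{lem:local}(iii) to the
nontrivial cycles of $y$, and Lemma~\ref{lem:local}(i) to its fixed
translates. By Lemma~\ref{lem:rules}(i), the number $2^{-ud/30}|W|$ is
admissible for $(R_0y,W)$.

Every subgroup of $R/R_0$ embeds in $\Sigma\wr\Sym(u)$, and so has at most
$(2|\Sigma|)^u$ classes. By Lemma~\ref{lem:rules}(ii), the number
$(2|\Sigma|2^{-d/30})^u|W|$ is admissible for $(Rx,W)$.
Lemma~\ref{lem:primperm} and \eqref{eq:upper} give
\[
(2|\Sigma|2^{-d/30})^u\le(24|\Sigma|)^{-2u}\le\prod_{j\in J}|T_j|^{-2}.
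\]

\smallskip\noindent\textit{Case 2: $a=z$.}
Write $X=W_z$. For $j\in J'$ we have $C_W(L_j)=0$, so $L_j$ acts
nontrivially on $X$. Let $\eta$ be given by Lemma~\ref{lem:primlin} for
$M=M_z$. Lemmas~\ref{lem:cover} and~\ref{lem:primlin}(ii) give
$\prod_{j\in J'}|T_j|\le|X|^{3\eta/8}$.

Let $R_0$ be the subgroup of $R$ stabilising every block. By
Lemma~\ref{lem:primlin}(ii), it induces a group of order at most
$|W|^{\eta/8}$ on $W$. Let $g\in Rx$. On the sum of the blocks in a
nontrivial cycle of $g$, the fixed space of $g$ has at most half the
dimension. On a fixed block we apply Lemma~\ref{lem:primlin}(i). Hence
$|C_W(g)|\le|W|^{1-\eta}$. Subgroups of $R/R_0$ have at most $2^u$
classes. By Lemmas~\ref{lem:local}(ii) and~\ref{lem:rules}(ii), the number
$(2|X|^{-7\eta/8})^u|W|$ is admissible for $(Rx,W)$.
Lemma~\ref{lem:primlin}(iii) and \eqref{eq:upper} give
\[
(2|X|^{-7\eta/8})^u\le(24|X|^{3\eta/8})^{-2u}\le\prod_{j\in J}|T_j|^{-2}.
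\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cross}
Under hypotheses \textup{(a)--(c)},
\[
k(A\rtimes H)\le|A|\beta(R)\prod_{i=1}^m\frac4{|T_i|}.
\]
\end{proposition}

\begin{proof}
For $x\in H$, let $f(x)$ be the number of $x$-invariant irreducible
characters of $A\rtimes R$, and let $\|x\|=\prod_{i:\,x_i\ne1}|T_i|$. Both
depend only on $Rx$. Let $V_1,\ldots,V_t$ be the $H$-composition factors
of $\Irr(A)$. Passing to the sum of the composition factors does not
decrease numbers of fixed points. Hence Lemma~\ref{lem:fixed} and
\eqref{eq:burnside} give $f(x)\le k(Rx,V_1\times\cdots\times V_t)$.

Since $L_i$ is perfect, (c) shows that it acts nontrivially on some $V_j$
of characteristic different from $r_i$. Applying
Proposition~\ref{prop:module} to $V_1,\ldots,V_t$ in turn, we obtain
\[
f(x)\le|A|\,\|x\|^{-2}|K|
\]
for a subgroup $K\le R$ that induces a $p$-group on each $V_j$ of
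characteristic $p$. Then $K/C_K(A_p)$ is a $p$-group for every $p\in\pi$.
As $K$ is faithful on $A$, it is a $\pi$-group whose Sylow $p$-subgroup
centralises $A_{p'}$. Thus $|K|\le\beta(R)$.

By \eqref{eq:clifford}, the product $|H/R|\,k(A\rtimes H)$ is at most the
number of triples $(\theta,x,y)$ such that $x,y\in H/R$ both fix
$\theta\in\Irr(A\rtimes R)$. Therefore
\[
|H/R|\,k(A\rtimes H)\le\sum_{x,y\in H/R}\sqrt{f(x)f(y)}
\le|A|\beta(R)\Bigl(\sum_{x\in H/R}\|x\|^{-1}\Bigr)^2
\le4^m|A|\beta(R).\qedhere
\]
\end{proof}

\section{Alternating groups and defining characteristic}\label{sec:other}

For the remaining simple factors, we compare a group with a subgroup in
which the factor has been replaced by an abelian group.

\begin{proposition}\label{prop:replace}
Let $N\trianglelefteq G$, and suppose that $T=G/N$ is a large simple
group. For $S\le T$, let $G_S$ be its preimage in $G$.
\begin{enumerate}
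\item If $T$ is alternating, then $2|\Out(T)|k(G)\le k(G_S)$ for some
abelian $S\le T$.
\item If $T$ is of Lie type in characteristic $r$, then
$2|\Out(T)|k(G)\le|T|_r\,k(G_S)$ for some abelian $r'$-subgroup $S\le T$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\theta\in\Irr(N)$, write $U=G_\theta/N$. By \eqref{eq:clifford}, the
contribution of $\theta$ to $k(G)$ is at most
$h(U)/|T|=k(U)/|T:U|\le k(T)$.

\smallskip\noindent\textit{(i).}
Let $T=\Alt(d)$, and let $S$ be generated by $\lfloor d/3\rfloor$ disjoint
$3$-cycles. The usual bound for the partition function gives
$k(\Alt(v))\le\exp(O(\sqrt d))$ for all $v\le d$.

If $|T:U|\ge\binom d{\lfloor d/3\rfloor}$, then $|T:U|\ge1.8^d$, and
$k(U)/|T:U|\le1/8$ by Theorem~\ref{thm:perm}(i). Otherwise,
Theorem~\ref{thm:perm}(iv) gives
$\Alt(d-j)\le U\le\Sym(d-j)\times\Sym(j)$ with $j<d/3$. Then
$|T:U|\ge\binom dj\ge3^j$ and $k(U)\le2^jk(\Alt(d-j))$. If $j>d/12$, we
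again have $k(U)/|T:U|\le1/8$.

Suppose that $j\le d/12$, and let $S_0=S\cap\Alt(d-j)$. Then
$|S:S_0|\le3^j$. The Schur multiplier of $\Alt(d-j)$ has order two, so
$\theta$ extends to $G_{S_0}$, in exactly $|S_0|$ ways. An irreducible
character of $G_{S\cap U}$ lies over at most $|S\cap U:S_0|$ of these
extensions. Hence the contribution of $\theta$ to $k(G_S)$ is at least
\[
|S_0|/|S:S_0|\ge3^{d/6-1}\ge8k(T).
\]
Summing over $\theta$, we obtain $8k(G)\le k(N)+k(G_S)$. As
$|\Out(T)|=2$, either $S$ or the trivial subgroup has the required
property.

\smallskip\noindent\textit{(ii).}
By \eqref{eq:lie}, we may take $S=1$ unless $T=\PSL_2(q)$. In that case,
let $S$ be cyclic of order $(q+1)/\gcd(2,q-1)$. If $U=T$, then $\theta$
contributes at most $k(T)\le2|S|$ to $k(G)$, and exactly $|S|$ to
$k(G_S)$. Suppose that $U<T$. Since $q$ is large, Dickson's list
\cite[II.8.27]{Huppert} shows that either $|U|^2\le2|T|$, or $U$ lies in a
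Borel subgroup $B$. As $h(B)/|T|=k(B)/(q+1)\le1$, we have $h(U)/|T|\le2$
in both cases. Hence $k(G)\le2k(N)+2k(G_S)$. The assertion follows from
$8|\Out(T)|\le q=|T|_r$.
\end{proof}

\section{Components of type \texorpdfstring{$\PSL_2(q)$}{PSL(2,q)}}
\label{sec:psl}

Let $G$ be any finite group. Let $E_1,\ldots,E_t$ be its components whose
types are large groups $\PSL_2(q_i)$, and let $E=E_1\cdots E_t$. Each
$E_i$ is a quotient of $\SL_2(q_i)$. Let $G_1=\bigcap_iN_G(E_i)$, and
regard $\Pi=G/G_1$ as a subgroup of $\Sym(t)$. Let
$G_0\trianglelefteq G$ consist of the elements of $G_1$ that induce an
element of $\PGL_2(q_i)$ on every $E_i$. Write
\[
a=|Z(E)|\prod_{i=1}^t\frac{q_i+1}{\gcd(2,q_i-1)},\qquad
\rho=\frac{k(C_6\wr\Pi)}{6^t}.
\]

\begin{proposition}\label{prop:psl}
With this notation,
\begin{enumerate}
\item $n(G)\ge a\,n(G_0/E)$;
\item $k(G)\le a\rho\,k(G_0/E)\prod_{q_i\text{ odd}}(q_i+5)/(q_i+1)$;
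\item $|G|/b(G)^2\le a\rho\,k(G_0/E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S\le E$ be the product of the images of nonsplit maximal tori of the
groups $\SL_2(q_i)$. Then $|S|=a$ and $C_E(S)=S$. Since $\PGL_2(q)$ is the
product of $\PSL_2(q)$ and a nonsplit maximal torus, we have
$G_0=EC_{G_0}(S)$. Thus $C_{G_0}(S)$ is a central extension of $G_0/E$
with kernel $S$, which proves (i).

For (ii) and (iii), we average over characters
$\psi=\psi_1\otimes\cdots\otimes\psi_t$ of $E$.

\medskip\noindent
\emph{Step 1. An averaging inequality.}

Let $Y=Y_1\times\cdots\times Y_t\subseteq\Irr(E)$, where
$Y_i\subseteq\Irr(E_i)$ and $|Y_i|\ge q_i/5$. We claim that
\begin{equation}\label{eq:average}
\frac1{|Y|}\sum_{\psi\in Y}\frac{k(G|\psi)}{|G:G_\psi|}\le\rho\,k(G_0/E).
\end{equation}
Let $f_i=|\Aut(\F_{q_i})|$. Define the \emph{colour} of $\psi_i$ to be the
orbit under $\Aut(\SL_2(q_i))$ of its inflation to $\SL_2(q_i)$. At most
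$2f_i$ members of $Y_i$ have a given colour. Call $\psi_i$ \emph{special}
if it is fixed by an automorphism outside $\PGL_2(q_i)$. A class of
$\SL_2(q_i)$ fixed by a given such automorphism has its trace in a fixed
proper subfield, and there are at most three classes with each trace. By
Brauer's permutation lemma, at most $6f_i\sqrt{q_i}$ characters are
special.

The group $G_1/G_0$ embeds in $\prod_iC_{f_i}$. Let $\Gamma_i$ be the
kernel of its projection to the first $i$ coordinates, and let
$a_i=|\Gamma_{i-1}:\Gamma_i|$. Then $a_i\le f_i$ and
$\prod_ia_i=|G_1:G_0|$. The image of $G_\psi\cap G_1$ in $G_1/G_0$ is
trivial in every coordinate $i$ for which $\psi_i$ is not special. Its
order is therefore at most $\prod_{\psi_i\text{ special}}a_i$. Let
$\Pi_\psi$ be the subgroup of $\Pi$ preserving the colours of
$\psi_1,\ldots,\psi_t$. It contains the image of $G_\psi$. By
\eqref{eq:clifford} and the inequalities for $h$ in
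Section~\ref{sec:prelim},
\begin{equation}\label{eq:weights}
\frac{k(G|\psi)}{|Y|\,|G:G_\psi|}
\le k(G_0/E)\,\frac{h(\Pi_\psi)}{|\Pi|}\prod_{i=1}^tw_i(\psi_i),
\end{equation}
where $w_i(\psi_i)=a_i/|Y_i|$ if $\psi_i$ is special, and
$w_i(\psi_i)=1/(a_i|Y_i|)$ otherwise.

The total weight of $Y_i$ is $1$ if $a_i=1$. Otherwise it is at most
$1/2+30f_i^2/\sqrt{q_i}\le1$, since $q_i$ is large. Each colour has weight
at most $10f_i^2/q_i\le1/6$. Let $x,y\in\Pi$ commute, and let $o(x,y)$ be
the number of orbits of $\langle x,y\rangle$. We have $x,y\in\Pi_\psi$
exactly when the colour is constant on each orbit. The characters $\psi$
with this property thus have total weight at most $6^{o(x,y)-t}$. By
Lemma~\ref{lem:fixed} and \eqref{eq:burnside},
\[
\frac1{|\Pi|}\sum_{xy=yx}6^{o(x,y)-t}=\rho.
\]
Summing \eqref{eq:weights} over $Y$ proves \eqref{eq:average}.

\medskip\noindent
\emph{Step 2. The class number.}

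The characters of $E$ over a given character of $Z(E)$ form a set $Y$ as
in Step~1. Here $|Y_i|=q_i+1$ if $q_i$ is even, and $|Y_i|$ is $(q_i+3)/2$
or $(q_i+5)/2$ if $q_i$ is odd. Summing over $\Irr(Z(E))$ and using
\eqref{eq:clifford} and \eqref{eq:average}, we obtain (ii).

\medskip\noindent
\emph{Step 3. The largest degree.}

Let $Y_i$ be the set of irreducible characters of $E_i/Z(E_i)$ of degree
$q_i+1$. Then $|Y_i|\ge(q_i-5)/4\ge q_i/5$. By \eqref{eq:average}, some
$\psi\in Y$ satisfies $k(G|\psi)/|G:G_\psi|\le\rho\,k(G_0/E)$. The squares
of the degrees of the irreducible characters of $G$ over $\psi$ have sum
$|G:E|\,|G:G_\psi|\,\psi(1)^2$. Hence
\[
\frac{|G|}{b(G)^2}\le\frac{|E|}{\psi(1)^2}\cdot\frac{k(G|\psi)}{|G:G_\psi|}.
\]
Since $q(q^2-1)<(q+1)^3$, we have $|E|/\psi(1)^2\le a$. This proves (iii).
\end{proof}

\section{Completion of the proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~A]
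Let $F=F(G)$, $A=F/\Phi(F)$ and $H=G/F$, and define $\pi$ and $\beta$ as
in Section~\ref{sec:cross}. By \cite[Proposition~4.1 and Lemma~4.3]{Yan},
the group $H$ is faithful on $A$, and $\iota(G)=|F|\beta(H)$. By
\eqref{eq:clifford}, or \cite[Corollary~2.6]{Yan}, we have
$k(G)\le|\Phi(F)|k(A\rtimes H)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
k(A\rtimes H)\le c^{\sigma_0(G)}|A|\beta(H).
\end{equation}

\medskip\noindent
\emph{Step 1. Reduction to the socle.}

Let $R$ be the largest $\pi$-soluble normal subgroup of $H$. The socle of
$H/R$ is a product $H_0/R=T_1\times\cdots\times T_m$ of nonabelian simple
groups, each of order divisible by a prime in $\pi$. We allow $m=0$. The
group $H/H_0$ permutes the $m$ factors, and the kernel of this action
embeds in $\prod_i\Out(T_i)$. By Theorem~\ref{thm:perm}(i),
\begin{equation}\label{eq:socle}
k(A\rtimes H)\le k(A\rtimes H_0)\prod_{i=1}^m2|\Out(T_i)|.
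\end{equation}

Let $L_i$ be the smallest normal subgroup of the preimage of $T_i$ with
$\pi$-soluble quotient. Then $L_i\trianglelefteq H_0$ and $L_iR/R=T_i$,
and $L_i$ has no nontrivial $\pi$-soluble quotient. A normal subgroup of
$L_i$ not contained in $R$ maps onto $T_i$, so it has $\pi$-soluble
quotient and equals $L_i$.

We partition $\{1,\ldots,m\}$ into four sets. Let $I_0$ index the small
factors, and let $I_1$ index the large alternating factors. For any other
$i$, let $r_i$ be the defining characteristic of $T_i$. Put $i$ in $I_2$
if $L_i$ centralises $A_{r_i'}$, and in $I_3$ otherwise. Note that
$|I_0|\le\sigma_0(G)$, and that $r_i\in\pi$ for $i\in I_2$.

\medskip\noindent
\emph{Step 2. Replacing simple factors.}

Starting with $A\rtimes H_0$, we treat the indices $i\notin I_3$ one at a
time. At each stage the current group maps onto $T_i$, and we pass to the
preimage of an abelian subgroup $S_i\le T_i$. For $i\in I_0$ we take
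$S_i=1$ and use \eqref{eq:small}. For $i\in I_1\cup I_2$ we take $S_i$
from Proposition~\ref{prop:replace}.

Let $R^*$ be the preimage in $H_0$ of $\prod_{i\notin I_3}S_i$, and let
$H^*=R^*\prod_{i\in I_3}L_i$. The process ends with $A\rtimes H^*$, and
\eqref{eq:socle} gives
\[
k(A\rtimes H)\le c^{|I_0|}k(A\rtimes H^*)
\prod_{i\in I_2}|T_i|_{r_i}\prod_{i\in I_3}2|\Out(T_i)|.
\]
The group $H^*$, with its normal subgroups $R^*$ and $L_i$ for
$i\in I_3$, satisfies hypotheses (a)--(c) of Section~\ref{sec:cross}.
Since $8|\Out(T_i)|\le|T_i|$ for large $T_i$,
Proposition~\ref{prop:cross} yields
\begin{equation}\label{eq:almost}
k(A\rtimes H)\le c^{|I_0|}|A|\beta(R^*)\prod_{i\in I_2}|T_i|_{r_i}.
\end{equation}

\medskip\noindent
\emph{Step 3. Comparison with the injector.}

For $p\in\pi$, let $C=C_{H_0}(A_{p'})\trianglelefteq H_0$. This group
contains $L_i$ for every $i\in I_2$ with $r_i=p$. Hence
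$|C:C\cap R^*|=|CR^*:R^*|$ is divisible by the product of the
corresponding indices $|T_i:S_i|$. These $S_i$ are $p'$-groups. Taking
$p$-parts and multiplying over $p\in\pi$, we obtain
\[
\beta(R^*)\prod_{i\in I_2}|T_i|_{r_i}\le\beta(H_0)\le\beta(H).
\]
Together with \eqref{eq:almost}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorems~B and~C]
We first show that
\begin{equation}\label{eq:nocomp}
k(X)\le c^{\sigma(X)}n(X)
\end{equation}
for every finite group $X$ with no component of large type $\PSL_2(q)$.
Let $L$ be the product of the components of $X$, let $T_1,\ldots,T_m$ be
their types, and let $C=C_X(L)$. Then $C$ has no components, so it is
constrained. The group $X/C$ lies between $\prod_iT_i$ and its
automorphism group. Arguing as for \eqref{eq:socle}, and applying
Theorem~A to $C$, we obtain
\[
k(X)\le c^{\sigma(C)}\iota(C)\prod_{i=1}^m2|\Out(T_i)|k(T_i).
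\]
The $i$th factor of the product is at most $c$ if $T_i$ is small. It is at
most $n(T_i)$ if $T_i$ is large. Indeed, this follows from \eqref{eq:lie}
for groups of Lie type, and from $n(\Alt(d))\ge3^{\lfloor d/3\rfloor}$ for
alternating groups. Now take a nilpotent injector of $C$, and the preimage
in $L$ of a largest nilpotent subgroup of $L/Z(L)$. These two nilpotent
groups commute and meet in $Z(L)$. Their product is nilpotent of order
$\iota(C)\prod_in(T_i)$, which proves \eqref{eq:nocomp}.

Let $G$ be arbitrary, and use the notation of Section~\ref{sec:psl}. Since
$G_0/EC_G(E)$ is a $2$-group, each component of $G_0/E$ lies in
$EC_G(E)/E\cong C_G(E)/Z(E)$. It is therefore the image of a component of
$G$ not contained in $E$. Hence \eqref{eq:nocomp} applies to $X=G_0/E$.

The group $\Pi$ is faithful on both Sylow subgroups of $C_6^t$. Thus
$C_6\wr\Pi$ is constrained, and $C_6^t$ is its nilpotent injector.
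Theorem~A gives $\rho\le c^{\sigma(\Pi)}$. Since
$\sigma(G_0/E)+\sigma(\Pi)\le\sigma(G)$, Proposition~\ref{prop:psl}(i)
now shows that
\[
a\rho\,k(G_0/E)\le c^{\sigma(G)}a\,n(G_0/E)\le c^{\sigma(G)}n(G).
\]
Theorem~B follows from Proposition~\ref{prop:psl}(ii), and Theorem~C from
Proposition~\ref{prop:psl}(iii).
\end{proof}

\end{document}
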